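# The points of increase of Landau's function: a proof of Nicolas's conjectures

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $g(n)$ be the maximal order of a permutation of $n$ letters. If $\ell$ is the additive function with $\ell(p^k)=p^k$, then
$$g(n)=\max\{M:\ell(M)\le n\}.$$
Call $n\ge2$ a *jump* if $g(n)>g(n-1)$, or equivalently if $\ell(g(n))=n$. Put $n_1=1$, let $n_2<n_3<\cdots$ be the jumps, and let $\gamma(Z)=\#\{j:n_j\le Z\}$.

**Previous results.** Nicolas [N2] proved that $\liminf(n_{j+1}-n_j)\le 20000$. The argument of [N2, §4] also gives
$$\liminf (n_{j+1}-n_j)\le\liminf(p_{j+1}-p_j),$$
where $p_j$ is the $j$-th prime. After the work of Zhang and Maynard, the right side was bounded by $246$ by Polymath [P], and in 2026 by $240$ by Stadlmann [S]. Further recent preprints claim smaller values; see the introduction of [Le]. This route cannot give less than $2$, even under the twin prime conjecture.

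For the counting function, the best bounds I know of are those of Nicolas [N1, N2]:
$$Z^{3/4-o(1)}\le\gamma(Z)\le Z-cZ^{3/4}/\sqrt{\log Z}.$$

In [N2] Nicolas conjectured that $\liminf(n_{j+1}-n_j)=1$, that $n_j\sim2j$, and that $n_{j+1}-n_j=2$ infinitely often. We prove all three conjectures unconditionally.

**Theorem 1.** *We have $\liminf(n_{j+1}-n_j)=1$. More precisely, for large $Z$,*
$$\#\{j:\ n_{j+1}\le Z,\ n_{j+1}-n_j=1\}\gg Z^{73/120}(\log Z)^{-8}.$$

**Theorem 2.** *We have*
$$\gamma(Z)=\frac Z2+O\Big(\frac{Z}{(\log Z)^{1/6}}\Big),$$
*and hence $n_j\sim 2j$. Moreover $n_{j+1}-n_j=2$ for all but $O(J(\log J)^{-1/6})$ indices $j\le J$.*

**Method.** We compare $g(n)$ with a superchampion number by the benefit method of Ramanujan, Erdős and Nicolas. As in [N2], we choose the superchampion generically. The *type* of $g(n)$ records how many primes divide it to order at least $1,2,3,4$.

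A lattice argument shows that the type, and with it the parity of the jumps, is constant on long runs of $n$ (§4). Inside a typical run, almost every integer of the right parity is a jump (§5). This gives Theorem 2. Gaps equal to $1$ occur where runs of opposite parity meet (§7).

The separate treatment of the largest primes of $g(n)$, and the idea behind Lemma 11, come from Deléglise, Nicolas and Zimmermann [DNZ]. Diophantine approximation was used in a related way by Erdős and Nicolas for highly composite numbers.

**Results used.** Besides the prime number theorem, the Brun–Titchmarsh inequality and Minkowski's second theorem, we use the following three results.

**(A)** (Jia [J], with $\theta$ slightly above $1/20$; see [Li, Theorem 1.1] for a smaller exponent.) There is a constant $\theta\in(0,1/16]$ such that, for all but $O(Y(\log Y)^{-200})$ integers $t\in[Y,2Y]$, the interval $[t,t+t^\theta]$ contains $\gg t^\theta/\log t$ primes.

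**(B)** (A special case of Koukoulopoulos [K, Theorem 1.2].) With $h=X^{0.17}$,
$$\int_X^{2X}\sum_{q\le(\log X)^2}\ \max_{(a,q)=1}\Big|\sum_{\substack{x<p\le x+h\\ p\equiv a\ (q)}}\log p-\frac h{\varphi(q)}\Big|\,dx\ll\frac{hX}{(\log X)^4}.$$

**(C)** (Heath-Brown [H], who has the exponent $23/18+o(1)$.) $\sum_{p_j\le X}(p_{j+1}-p_j)^2\ll X^{1.28}$.

## 2. Notation and superchampions

Throughout, $X$ is large, $x\in[X,2X]$, and implied constants are absolute. Put
$$L=\log X,\quad K=L^{1/24},\quad B=X^{47/60}L^{3/5},\quad B_1=K^6B,\quad \varepsilon=X^{-0.21},\quad R=X^{0.4},$$
$$Y_k=X^{1/k},\quad H_k=2Y_k^\theta\quad(1\le k\le4),\qquad A_k=\Big(\frac{BY_k}{XL}\Big)^{1/2}\quad(2\le k\le 4).$$
Thus $(A_2,A_3,A_4)=L^{-1/5}(X^{17/120},X^{7/120},X^{2/120})$, and
$$A_2A_3A_4=X/B=X^{26/120+o(1)},\qquad H_k=o(A_k),\qquad B_1=o(\varepsilon X).\tag{1}$$

Let $c_1(t)=t$ and $c_k(t)=t^k-t^{k-1}$ for $k\ge2$. An integer $M$ is described by the nested sets $S_k(M)=\{p:p^k\mid M\}$, and
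$$\ell(M)=\sum_k\sum_{p\in S_k(M)}c_k(p),\qquad \log M=\sum_k\sum_{p\in S_k(M)}\log p.$$
Put $\rho=x/\log x$ and $f_k(t)=c_k(t)-\rho\log t$. The *superchampion* $N=N_x$ is defined by $S_k(N)=\{p:f_k(p)\le0\}$. The function $\ell(N_x)$ is nondecreasing, and $\ell(N_x)\sim x^2/(2\log x)$. The *benefit* of $M$ is
$$\operatorname{ben}(M)=\ell(M)-\ell(N)-\rho\log\frac MN=\sum_k\ \sum_{p\in S_k(M)\triangle S_k(N)}|f_k(p)|.\tag{2}$$

Let $x_1=x$, and for $k=2,3,4$ let $x_k>2$ be the zero of $f_k$. Then $S_k(N)=\{p\le x_k\}$ for $k\le4$.

**Lemma 1.** *Let $s=1/(\log x-1)$ and $2\le k\le4$. Then $k\log x_k=(1+\omega_k(s))\log x$, where $\omega_k$ is $C^\infty$ near $0$ and*
$$\omega_k(s)=-(\log k)s-\tfrac12(\log k)^2s^3-\tfrac13(\log k)^3s^4+O(s^5).$$

*Proof.* Define $\omega$ by $k\log x_k=(1+\omega)\log x$. Then $\omega\to0$ as $x\to\infty$. Taking logarithms in $c_k(x_k)=\rho\log x_k$ gives
$$\omega+s\big(\log k+\omega-\log(1+\omega)+\Psi(s,\omega)\big)=0,$$
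where $\Psi=\log\big(1-e^{-(1+1/s)(1+\omega)/k}\big)$. Extended by $0$ for $s\le0$, the function $\Psi$ is $C^\infty$ near $(0,0)$ and vanishes to infinite order on $s=0$. Apply the implicit function theorem and compare Taylor coefficients. ∎

In particular, for $1\le k\le4$,
$$x_k\sim(x/k)^{1/k},\qquad \frac{d\log x_k}{d\log x}\sim\frac1k,\qquad \sigma_k:=x_kc_k'(x_k)=x\Big(1-\frac{\log k}{L}+O(L^{-2})\Big).\tag{3}$$
If the sets $S_k(N)$, $k\le4$, are altered only within $[x_k/2,2x_k]$, they remain nested and define an even integer. All modifications below are of this kind.

For $v\in\mathbb R^4$ put $\phi_x(v)=\sum_{k=1}^4v_k\log x_k$, and let
$$\mathcal B_x(h,w)=\{v\in\mathbb R^4:\ |v_k|\le hA_k\ (k=2,3,4),\ \ \rho|\phi_x(v)|\le wB\}.$$
By (1), this symmetric convex body has volume $\asymp h^3w$.

## 3. Good values of $x$

Write $\|\cdot\|$ for the distance to the nearest integer and $|v|$ for the maximum norm.

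**Lemma 2.** *Let $\mathcal V$ be a set of nonzero integer triples $(v_2,v_3,v_4)$ with $|v_k|\le LA_k$, and let $0<\eta\le L^5B/X$. The set of $x\in[X,2X]$ such that*
$$\Big\|\sum_{k=2}^4v_k\frac{\log x_k}{\log x}\Big\|\le\eta\quad\text{for some }v\in\mathcal V$$
*has measure $\ll X(\eta|\mathcal V|+X^{-1/300})$.*

*Proof.* The variable $s$ runs over an interval $I$ of length $\asymp L^{-2}$, and $|dx/ds|\asymp XL^2$.

We first note that if $2\le j\le4$ and $|f^{(j)}|\ge\lambda>0$ on $I$, then
$$\operatorname{meas}\{s\in I:\|f(s)\|\le\eta\}\ll\eta|I|+(\eta/\lambda)^{1/j}.\tag{4}$$
Indeed, by Rolle's theorem $I$ splits into $O(1)$ intervals on which $f$ and $|f'|$ are monotone. On each of them, consider the components of $\{\|f\|\le\eta\}$. The component where $|f'|$ is smallest has length $\ll(\eta/\lambda)^{1/j}$, by the standard sublevel set estimate. Every other component adjoins, on the side of smaller $|f'|$, an interval on which $f$ varies by $1-2\eta$. It is at most $2\eta/(1-2\eta)$ times as long as that interval. This proves (4). If $|f'|\asymp\lambda$ on $I$, then (4) holds with $j=1$, by counting the integers near $f(I)$.

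Now take $f(s)=\sum_{k=2}^4v_k(1+\omega_k(s))/k$ and put $\mu_j=\sum_{k=2}^4v_k(\log k)^j/k$. Lemma 1 gives
$$f'=-\mu_1+O(|v|s^2),\qquad f''=-3\mu_2s+O(|v|s^2),\qquad f^{(4)}=-8\mu_3+O(|v|s).$$
The linear maps sending $v$ to $(\mu_1,v_3,v_4)$, to $(\mu_1,\mu_2,v_4)$ and to $(\mu_1,\mu_2,\mu_3)$ are invertible, by Vandermonde's determinant. Choose $c>0$ so that each of these three vectors always has norm at least $c|v|$.

The terms $\eta|I|$ in (4) contribute $\eta|I||\mathcal V|$ in total. We sum the other terms in three cases, using $\eta\le X^{-26/120+o(1)}$.

* If $|\mu_1|\ge c|v|$, then $|f'|\asymp|v|$. The sum is $\ll\sum\eta/|v|\ll\eta L^3A_3A_4\le X^{-17/120+o(1)}$.
* If $|\mu_1|<c|v|\le|\mu_2|$, then $|v|\ll LA_3$ and $|f''|\gg|v|/L$. The sum is $\ll\sum(\eta L/|v|)^{1/2}\le X^{o(1)}\eta^{1/2}A_3^{3/2}A_4\le X^{-1/240+o(1)}$.
* Otherwise $|v|\ll LA_4$ and $|f^{(4)}|\gg1$. The sum is $\ll (LA_4)^3\eta^{1/4}\le X^{-1/240+o(1)}$.

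Returning to the variable $x$ proves the lemma. ∎

For $1\le k\le4$, call $y\in[Y_k/3,3Y_k]$ *$k$-regular* if the following hold for every $r\in[20H_k,Y_k/10]$. Here $c_0>0$ is a sufficiently small constant.

* **(R1)** Each of $(y-r,y]$ and $(y,y+r]$ contains at least $c_0r/L$ primes.
* **(R2)** There are primes $q\le y-r/4$ and $q'\ge y+r/4$ with $r-2H_k\le q'-q\le r$.

**Lemma 3.** *The set of $y\in[Y_k/3,3Y_k]$ that are not $k$-regular has measure $O(Y_kL^{-199})$ and contains $O(Y_kL^{-199})$ integers.*

*Proof.* Drop the index $k$. Let $E$ be the set of real $t\in[Y/5,4Y]$ for which $(t,t+H]$ contains fewer than $2c_0H/L$ primes. By (A), $E$ has measure $\ll YL^{-200}$. Apply Markov's inequality for each of the $O(L)$ dyadic values of $r$. Outside an exceptional set of the stated size, we obtain
$$\operatorname{meas}(E\cap[y-r,y+r])\le r/100\qquad(20H\le r\le Y/10).$$

For such $y$, (R1) follows by integrating $\pi(t+H)-\pi(t)$ over $[y,y+r-H]$ and over $[y-r,y-H]$. For (R2), choose $t\in[y-0.6r,y-0.4r]$ with $t\notin E$ and $t+r-H\notin E$. Then take $q\in(t,t+H]$ and $q'\in(t+r-H,t+r]$. ∎

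Call $x\in[X,2X]$ *good* if it has the following properties.

* **(G1)** $|f_k(p)|>X^{0.79}$ for all primes $p$ and all $k\ge5$.
* **(G2)** $x_k$ is $k$-regular for $1\le k\le 4$. For $k=2,3$, at most $A_kL^{-100}$ integers within $L^2A_k$ of $x_k$ fail to be $k$-regular.
* **(G3)** For each $q\le L^2$, every reduced class modulo $q$ contains at least $X^{0.16}$ primes of $(x,x+X^{0.17}]$.
* **(G4)** Every subinterval of $[x-X^{0.55},x]$ of length $X^{0.42}$ contains a prime.
* **(G5)** None of $\mathcal B_x(K^{-1},K^{-1})$, $\mathcal B_x(K^4,K^7/L)$, $\mathcal B_x(L^{-2},L^5)$ contains a nonzero integer point.
* **(G6)** Every nonzero integer point $v\in\mathcal B_x(L,L)$ has $|v_2|>X^{1/8}$.

**Lemma 4.** *The set of $x\in[X,2X]$ that are not good has measure $\ll XL^{-1/6}$.*

*Proof.* Only $O(X^{1/5}L)$ pairs $(p,k)$ can violate (G1), and each excludes a set of measure $O(LX^{0.79})$.

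By Lemma 3, (3) and Markov's inequality, (G2) fails on a set of measure $O(X/L)$. The same holds for (G3), by (B).

If (G4) fails, a prime gap of length $d\ge X^{0.42}$ meets $[x-X^{0.55},x]$. By (C), this happens on a set of measure at most $\sum(d+X^{0.55})\ll X^{-0.29}\sum d^2\ll X^{0.99}$.

For (G5) and (G6), apply Lemma 2 with $\eta=wB/X$. A nonzero integer point of any of these bodies has $(v_2,v_3,v_4)\ne0$. In (G5) we have $\eta|\mathcal V|\ll h^3w$, which equals $K^{-4}$, $K^{-5}$ and $L^{-1}$ respectively. In (G6) we have $\eta|\mathcal V|\le X^{(-26+15+7+2)/120+o(1)}$. Since $K^{-4}=L^{-1/6}$, the lemma follows. ∎

Suppose a symmetric convex body $\mathcal B\subset\mathbb R^4$ of volume $\delta$ has no nonzero integer point. By Minkowski's second theorem its last successive minimum is $O(1/\delta)$. So every translate of $C\delta^{-1}\mathcal B$, for a suitable absolute $C$, meets every class of $\mathbb Z^4$ modulo $2$.

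Apply this to the first and third bodies in (G5). For good $x$ and any real $z$, each of the following two systems has a solution $v\in\mathbb Z^4$, with $v_1$ of either prescribed parity:
$$|v_k|\ll K^3A_k\quad(k=2,3,4),\qquad\rho\phi_x(v)=z+O(K^3B);\tag{5}$$
$$|v_k|\ll A_k/L\quad(k=2,3,4),\qquad\rho\phi_x(v)=z+O(L^6B).\tag{6}$$

## 4. Types and runs

Divide $[X,2X]$ into $\lfloor X^{0.99}\rfloor$ intervals $[\xi,\xi']$ of equal length $T\sim X^{0.01}$. To each attach the *block* of integers $\mathcal N=(\ell(N_\xi),\ell(N_{\xi'})]$.

As $x$ crosses $[\xi,\xi']$, the set $S_1(N_x)$ gains $O(T/L)$ primes, by Brun–Titchmarsh. Each of the $O(L)$ other nonempty sets $S_k(N_x)$ gains at most one prime. Indeed, consecutive relevant values of $c_k(p)/\log p$ have ratio at least $1+cX^{-1/2}$, while $\rho$ changes by a factor $1+O(T/X)$. Each prime gained adds $O(X)$ to $\ell$. Hence
$$|\mathcal N|\ll XT/L.\tag{7}$$

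Call a block *good* if its interval contains a good $x$, and fix one such $x$ for each good block. By Lemma 4 and (7),
$$\text{the blocks that are not good contain }O(X^2L^{-7/6})\text{ integers in total.}\tag{8}$$
All the blocks together contain $\asymp X^2/L$ integers.

In the rest of §4 and in §5 we fix a good block $\mathcal N$, its point $x$, and $N=N_x$. The *type* of $M$ is
$$a(M)=(|S_1(M)|,\dots,|S_4(M)|),$$
and we put $v(M)=a(M)-a(N)$. Let $M_v$ be the integer such that $S_k(M_v)$ consists of the first $\pi(x_k)+v_k$ primes for $k\le4$, and $S_k(M_v)=S_k(N)$ for $k\ge5$. Write $M^\circ=M_{v(M)}$.

**Lemma 5.** *Suppose $\operatorname{ben}(M)\ll B_1$, and let $v=v(M)$. Then $S_k(M)=S_k(N)$ for $k\ge5$, and $S_k(M)\triangle S_k(N)\subset[x_k/2,2x_k]$ for $k\le4$. Moreover*
$$\log(M/N)=\phi_x(v)+O(\operatorname{ben}(M)/X),\qquad \ell(M)-\ell(N)=\rho\phi_x(v)+O(\operatorname{ben}(M)).\tag{9}$$
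*Finally, $|v_k|\ll K^3A_k$ for $k=2,3,4$, $\operatorname{ben}(M^\circ)\le\operatorname{ben}(M)$, and $\ell(M)\equiv a_1(M)-1\pmod 2$.*

*Proof.* The first claim follows from (2) and (G1). For $k\le4$ the function $f_k$ is convex, $f_k(2)\le-\rho/2$, and $f_k'\asymp X/Y_k$ on $[x_k/2,2x_k]$. So $|f_k(p)|\gg X/L$ outside that interval, which gives the second claim.

Inside the interval,
$$|f_k(p)|\asymp X|p-x_k|/Y_k,\qquad\text{so}\qquad\log p=\log x_k+O(|f_k(p)|/X).\tag{10}$$
Summing, and using (2), gives (9).

The set $S_k(M)\triangle S_k(N)$ has at least $|v_k|$ elements. If $|v_k|\ge A_k$, then by Brun–Titchmarsh at least half of them lie at distance $\gg|v_k|L$ from $x_k$. Thus $B_1\gg XLv_k^2/Y_k=Bv_k^2/A_k^2$, which bounds $v_k$.

Next, $|f_k|$ increases with the distance from $x_k$ on each side of $x_k$ within the interval. Hence $\operatorname{ben}(M^\circ)\le\operatorname{ben}(M)$. Lastly, $M$ has exactly $a_1(M)-1$ odd prime factors. ∎

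**Lemma 6.** *Let $1/L\le h\le K^3$. Let $v\in\mathbb Z^4$ satisfy $|v_k|\ll hA_k$ for $k=2,3,4$ and $|\phi_x(v)|\ll T$. Then $|v_1|\ll K^3A_2$ and $\operatorname{ben}(M_v)\ll h^2B$. The primes $y_k=\max S_k(M_v)$ satisfy $|y_k-x_k|\le L^2A_k$ for $k=2,3,4$. Both $y_1$ and the next prime lie within $X^{0.15}$ of $x$.*

*Proof.* The bound for $v_1$ is immediate. For $k=2,3,4$, apply (R1) at $x_k$ with $r$ a large constant times $hA_kL$. This is allowed because $H_k=o(A_k)$. It shows that $y_k$, and all the primes added or removed, lie within $O(hA_kL)$ of $x_k$. By (10), their contribution to the benefit is $\ll h^2A_k^2LX/Y_k=h^2B$.

For $k=1$ the same argument gives the distance $O(K^3A_2L)=o(X^{0.15})$ and a contribution $O(X^{0.3})$. ∎

**Proposition 7.**

(a) *For $n\in\mathcal N$ and $M=g(n)$ we have $\operatorname{ben}(M)\ll B_1$ and*
$$0\le\ell(M)-\ell(M^\circ)\le n-\ell(M^\circ)\ll B_1,\qquad \rho\phi_x(v(M))=n-\ell(N)+O(B_1).$$
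*In particular, Lemma 6 applies to $v(M)$ with $h=K^3$.*

(b) *Let $M,M'$ have benefit $O(B_1)$. If they have the same type, then $|\log(M/M')|\ll B_1/X$. If not, then $|\log(M/M')|\gg KB_1/X$.*

*Proof.* (a) Take $v$ from (5) with $z=n-\ell(N)-CB_1$, where $C$ is a constant. By (7), Lemma 6 and (9),
$$\operatorname{ben}(M_v)\ll B_1,\qquad\ell(M_v)=n-CB_1+O(B_1),$$
with implied constants independent of $C$ when $X$ is large. Fix $C$ so large that $\ell(M_v)\le n$. Then $M\ge M_v$, and so
$$\operatorname{ben}(M)+n-\ell(M)=n-\ell(N)-\rho\log(M/N)\le\operatorname{ben}(M_v)+n-\ell(M_v)\ll B_1.$$
Clearly $\ell(M^\circ)\le\ell(M)\le n$. The remaining claims follow from Lemma 5, applied to $M$ and $M^\circ$.

(b) Let $u=v(M)-v(M')$. By (9), $\log(M/M')=\phi_x(u)+O(B_1/X)$. By Lemma 5, $|u_k|\le K^4A_k$ for $k=2,3,4$. If $u\ne0$, then (G5) gives $|\phi_x(u)|>K^7B/(L\rho)\gg KB_1/X$. ∎

Since $g$ is nondecreasing and $K\to\infty$, part (b) shows that the $n\in\mathcal N$ for which $g(n)$ has a given type $a$ form an interval. We call this interval a *run*. On a run, the integer $M^\circ=g(n)^\circ$ and the primes $y_k=p_{a_k}$ are constant. Call the run *regular* if $y_2$ is $2$-regular and $y_3$ is $3$-regular.

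We record three facts.

* **(F1)** Each run has length $O(B_1)$. Every jump in it is congruent to $\ell(M^\circ)$ modulo $2$.
* **(F2)** The block contains $O(K^9TX/B)$ runs, of which $O(L^{-99}TX/B)$ are not regular.
* **(F3)** If $n-1,n\in\mathcal N$ lie in different runs, then $n$ is a jump and $n=\ell(g(n)^\circ)$.

Fact (F1) follows from Proposition 7(a) and Lemma 5.

For (F2), there are $O(K^9A_2A_3A_4)$ possible triples $(v_2,v_3,v_4)$, and each allows $O(T)$ values of $v_1$. By (G2) and Lemma 6, only $O(K^6L^{-100}A_2A_3A_4)$ of the triples give an irregular $y_2$ or $y_3$.

For (F3), we have $g(n)>g(n-1)$ because the types differ. Proposition 7(b) then gives $g(n)^\circ>g(n-1)$. Hence $n\le\ell(g(n)^\circ)\le\ell(g(n))\le n$.

## 5. The jumps inside a regular run

Let $1\le k\le4$ and let $y\in[Y_k/3,3Y_k]$ be prime. For a set $S$ of exactly $\pi(y)$ primes, put
$$D(S)=\sum_{p\in S}p-\sum_{p\le y}p,\qquad m(S)=\sum_{p\in S}c_k(p)-\sum_{p\le y}c_k(p),\qquad G(S)=\sum_{p\in S}\log p-\sum_{p\le y}\log p.$$
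Note that $D(S)=\sum|p-y|$, summed over $S\triangle\{p\le y\}$. Let $\mathcal F_k(y)$ be the family of such $S$ with $D(S)\le\varepsilon y$.

Pair the removed primes with the added ones. The mean value theorem shows that $m(S)\asymp XD(S)/Y_k$ whenever all these primes are $\asymp Y_k$.

Now let $n\in\mathcal N$ and $M=g(n)$, take $y=y_k$, and write $m_k=m(S_k(M))$. Then
$$m_1+m_2+m_3+m_4=\ell(M)-\ell(M^\circ)\ll B_1.$$
So $S_k(M)\in\mathcal F_k(y_k)$, by (1). Lemma 6 gives $y_k=x_k(1+O(\varepsilon))$. The same pairing therefore gives
$$G(S)=(1+O(\varepsilon))\,m(S)/\sigma_k\qquad(S\in\mathcal F_k(y_k)).\tag{11}$$
By (3), $\sigma_k$ decreases with $k$. An increase of $\ell$ is thus slightly better spent at a higher level $k$, and this forces $m_1$ and $m_2$ to be small.

**Lemma 8.** *If $n$ lies in a regular run, then $m_2\le X^{0.69}$ and $m_1\le X^{0.535}$.*

*Proof.* Let $k\in\{1,2\}$, $j=k+1$ and $\mu=m_k+m_j$. We claim that
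$$m_k\ll L\,(\varepsilon m_j+XH_j/Y_j).\tag{12}$$
Put $r=(1-C\varepsilon)\mu/c_j'(x_j)$ with $C$ a large constant. Then $r=o(\varepsilon Y_j)$. If $r<20H_j$, then (12) is clear.

Otherwise (R2) gives primes $q<y_j<q'$ with $r-2H_j\le q'-q\le r$. The set $S=\{p\le y_j\}\cup\{q'\}\setminus\{q\}$ lies in $\mathcal F_j(y_j)$, and
$$\mu-O(\varepsilon\mu+XH_j/Y_j)\le m(S)\le\mu.$$
Replace $S_j(M)$ by $S$, and $S_k(M)$ by $\{p\le y_k\}$. This does not increase $\ell$, so it cannot increase $M=g(n)$. By (11),
$$\frac{m_k+m_j}{\sigma_j}\le\frac{m_k}{\sigma_k}+\frac{m_j}{\sigma_j}+O\Big(\frac{\varepsilon\mu}X+\frac{H_j}{Y_j}\Big).$$
Since $1/\sigma_j-1/\sigma_k\gg1/(XL)$ and $\varepsilon L=o(1)$, this gives (12).

For $k=2$, (12) yields $m_2\ll L(X^{0.58}+X^{2/3+1/48})=o(X^{0.69})$. For $k=1$ it then yields $m_1\ll L(X^{0.48}+X^{1/2+1/32})=o(X^{0.535})$. ∎

Call $S\in\mathcal F_k(y)$ *efficient* if no $S'\in\mathcal F_k(y)$ has $m(S')\le m(S)$ and $G(S')>G(S)$. By the maximality of $g(n)$, each $S_k(g(n))$ with $k\le 4$ is efficient.

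Let $\mathcal E(y_2,y_3,y_4)$ be the set of integers
$$m(S_2)+m(S_3)+m(S_4)+r,$$
where each $S_k\in\mathcal F_k(y_k)$ is efficient, $m(S_2)\le X^{0.69}$, and $0\le r<R$. This set depends only on $X,y_2,y_3,y_4$. Its independence of $x$ and $y_1$ will be essential in §7.

**Lemma 9.** *The set $\mathcal E(y_2,y_3,y_4)$ is covered by $O(X^{0.354})$ intervals of length $R$.*

*Proof.* Fix $k\in\{2,3,4\}$ and $y=y_k$. Put $\kappa=y^2c_k''(y)>0$ and $\psi(t)=c_k(t)+\kappa\log t$. Then $\psi''(y)=0$, and $\psi'''\ll X/y^3$ on $[y/2,2y]$. Taylor's formula gives, for $S\in\mathcal F_k(y)$,
$$m(S)+\kappa G(S)=\psi'(y)D(S)+O(X\varepsilon^3).$$
Suppose $S,S'$ are efficient, $D(S)=D(S')$ and $m(S)\le m(S')$. Then $G(S)\le G(S')$, and therefore $m(S')-m(S)\ll X\varepsilon^3=X^{0.37}$.

So the integer triple $(D(S_2),D(S_3),D(S_4))$ determines $m(S_2)+m(S_3)+m(S_4)$ up to $O(X^{0.37})$. The number of triples is $\ll X^{0.19}\cdot\varepsilon Y_3\cdot\varepsilon Y_4\le X^{0.354}$. ∎

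We now turn to the primes near $x$.

**Lemma 10.** *Every even $r\in[R,X^{0.45}]$ can be written as $\sum_{p\in\mathcal P}p-\sum_{q\in\mathcal Q}q$. Here $\mathcal P,\mathcal Q$ are sets of odd primes with $|\mathcal P|=|\mathcal Q|$, $\min\mathcal P>x+X^{0.15}$ and $\max\mathcal Q<x-X^{0.15}$.*

*Proof.* Put $U=X^{0.17}$, $V=X^{0.18}$ and $J=\lfloor V/L^4\rfloor$. By (R1), the interval $(x+U,x+V]$ contains $\gg V/L$ primes. Group them into disjoint pairs of consecutive primes. At most $V/L^2$ pairs have difference greater than $L^2$. Hence, for some even $d\le L^2$, there are $J$ disjoint pairs $(b_i,b_i+d)$.

By (G3), there are $d$ disjoint pairs of primes $(e_i,e_i')$ in $(x+X^{0.15},x+U]$ with $e_i\equiv-1$ and $e_i'\equiv1\pmod d$. By (R1), there is a set $\mathcal Q_0$ of $J+d$ primes in $(x-V,x-X^{0.15})$. The number
$$\tau=\sum_{i\le J}b_i+\sum_{i\le d}e_i-\sum_{q\in\mathcal Q_0}q$$
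is even and is $O(V^2)=o(R)$.

Let $z\in[J,3J/2]$ be even. Choose $0\le j<d$ with $2j\equiv z\pmod d$. Then
$$z=\sum_{i\le j}(e_i'-e_i)+td$$
for an integer $t$, and $0\le t\le J$ because $dU=o(J)$ and $d\ge2$. Replace $e_i$ by $e_i'$ for $i\le j$, and $b_i$ by $b_i+d$ for $i\le t$. This gives a representation of $\tau+z$ that uses only primes of $(x-V,x+V]$.

Finally, (R2) at $x$ gives primes $q<x-V$ and $q'>x+V$ such that the even number $z=r-\tau-(q'-q)$ lies in $[J,J+2H_1]\subset[J,3J/2]$. Adjoin $q'$ and $q$ to the representation of $\tau+z$. ∎

**Lemma 11.** *Let $k=1$, $y=y_1$ and $F(z)=-\log(1-z)$. Every $S\in\mathcal F_1(y)$ satisfies $G(S)\le F(m(S)/y)$. For every even $m\in[R,X^{0.54}]$ there is $S\in\mathcal F_1(y)$ with*
$$m(S)=m\qquad\text{and}\qquad G(S)>F((m-2)/y).$$

*Proof.* We have $G(S)=\sum|\log(p/y)|$ and $m(S)=\sum|p-y|$, both summed over $S\triangle\{p\le y\}$. The upper bound follows, since $|\log(p/y)|\le F(|p-y|/y)$ and $F$ is superadditive.

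Since $F(m/y)-F((m-2)/y)\ge2/y$, it remains to find $S$ with $m(S)=m$ and $G(S)=F(m/y)+o(1/X)$.

If $m\le X^{0.45}$, apply Lemma 10 with $r=m$. Starting from $\{p\le y\}$, add $\mathcal P$ and remove $\mathcal Q$. This is possible because $|y-x|\le X^{0.15}$. Both $G(S)$ and $F(m/y)$ equal $m/y+O(m^2/X^2)$, as required.

If $m>X^{0.45}$, let $y^+$ be the prime after $y$. By (G4), there is a prime $q_0$ such that the even number $r=m-(y^+-q_0)$ lies in $[R,R+X^{0.42}]$. Apply Lemma 10 to $r$. The primes it supplies lie within $r$ of $y$, so they differ from $q_0$. They differ from $y^+$ by Lemma 6.

Add $\mathcal P\cup\{y^+\}$ and remove $\mathcal Q\cup\{q_0\}$. Then $m(S)=m$. With $r'=m-(y-q_0)\ll X^{0.42}$,
$$G(S)=F\Big(\frac{m-r'}y\Big)+\frac{r'}y+O\Big(\frac{r'^2}{X^2}\Big)=F\Big(\frac my\Big)+O\Big(\frac{mr'}{X^2}\Big).$$
Since $mr'\ll X^{0.96}$, the error is $o(1/X)$. ∎

**Proposition 12.** *Let $n$ lie in a regular run and put $M=g(n)$. If $n\equiv\ell(M^\circ)\pmod2$ and $n-\ell(M^\circ)\notin\mathcal E(y_2,y_3,y_4)$, then $n$ is a jump.*

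*Proof.* Suppose not. Then $n-\ell(M)$ is positive and even. So $m=m_1+n-\ell(M)$ is even and at least $m_1+2$. We have
$$n-\ell(M^\circ)=m_2+m_3+m_4+m.$$
Lemma 8 and the definition of $\mathcal E$ therefore force $m\ge R$.

Let $m'$ be the least even integer that is at least $\max(m_1+2,R)$. Then $m'\le m$, and $m'\le X^{0.54}$ by Lemma 8. Lemma 11 gives $S$ with $m(S)=m'$ and
$$G(S)>F(m_1/y_1)\ge G(S_1(M)).$$
Replacing $S_1(M)$ by $S$ produces $M'>M$ with $\ell(M')=\ell(M)-m_1+m'\le n$. This contradicts $M=g(n)$. ∎

## 6. Proof of Theorem 2

By (F1), Lemma 9 and Proposition 12, the number of jumps in a regular run is half its length plus $O(X^{0.754})$. By (F1) and (F2), the number of jumps in a good block $\mathcal N$ is therefore
$$\frac{|\mathcal N|}2+O\Big(\frac{TX}B\big(K^9X^{0.754}+L^{-99}B_1\big)\Big)=\frac{|\mathcal N|}2+O(TXL^{-98}).$$
Summing over the blocks and using (8), we get
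$$\gamma(\ell(N_{2X}))-\gamma(\ell(N_X))=\tfrac12\big(\ell(N_{2X})-\ell(N_X)\big)+O(X^2L^{-7/6}).$$

Given a large $Z$, (7) lets us choose $X_0$ with $\ell(N_{2X_0})=Z+O(X_0^{1.01})$. Then $Z\asymp X_0^2/\log X_0$. Summing over $X=X_0,X_0/2,X_0/4,\dots$ gives the formula for $\gamma(Z)$. Hence $n_J=2J+O(J(\log J)^{-1/6})$.

By (F1), two consecutive integers in the same run cannot both be jumps. So (F2), (8) and the same summation show that $n_{j+1}-n_j=1$ for only $O(J(\log J)^{-1/6})$ indices $j\le J$. Since
$$\sum_{j\le J}(n_{j+1}-n_j-2)=O(J(\log J)^{-1/6}),$$
the same bound holds for the number of $j\le J$ with $n_{j+1}-n_j\ge3$. ∎

## 7. Proof of Theorem 1

Call $n$ a *switch* if $n-1$ and $n$ lie in the same good block and $a_1(g(n-1))\not\equiv a_1(g(n))\pmod 2$. By (F3), every switch is a jump. We show that there are many switches, and that $n-1$ is also a jump for most of them.

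**Step 1: there are $\gg X^2/(L^8B)$ switches.**

Consider an interval of length $L^7B$ inside a good block, with midpoint $z_0$. Take $v$ from (6) with $z=z_0-\ell(N)$ and with $v_1$ of prescribed parity. By Lemma 6 and (9), $\operatorname{ben}(M_v)\ll B/L^2$, and $n'=\ell(M_v)=z_0+O(L^6B)$ lies in the interval. By (2),
$$0\le\rho\log\frac{g(n')}{M_v}=\ell(g(n'))-n'+\operatorname{ben}(M_v)-\operatorname{ben}(g(n'))\le\operatorname{ben}(M_v).$$
Thus $\log(g(n')/M_v)\ll B/(XL)$. By Proposition 7(b), $g(n')$ has the same type as $M_v$.

So both parities of $a_1$ occur in the interval, and it contains a switch. There are $O(X^{0.99})$ good blocks, and they contain $\gg X^2/L$ integers. The claim follows.

By (F2), only $O(L^{-99}X^2/B)$ switches $n$ have $n-1$ in an irregular run. Discard these. Call a remaining switch *defective* if $n-1$ is not a jump.

**Step 2: there are at most $X^{1.204+o(1)}$ defective switches.**

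Let $n$ be defective, and let $x$ be the point of its block. Put $a=a(g(n-1))$ and $a+u=a(g(n))$, so that $u\neq0$. Write $W_k(b)=\sum_{i\le b}c_k(p_i)$.

By (F3), $n=\ell(g(n)^\circ)$. Since $n$ is a switch, Lemma 5 gives $n-1\equiv\ell(g(n-1)^\circ)\pmod2$. Proposition 12, applied to $n-1$, now yields
$$\sum_{k=1}^4\big(W_k(a_k+u_k)-W_k(a_k)\big)-1\ \in\ \mathcal E(p_{a_2},p_{a_3},p_{a_4}).\tag{13}$$
Proposition 7(a) and Lemmas 5 and 6 give
$$|u_k|\ll K^3A_k\ \ (k=2,3,4),\qquad|u_1|\ll K^3A_2,\qquad\rho|\phi_x(u)|\ll B_1.\tag{14}$$
Hence $u\in\mathcal B_x(L,L)$, and $|u_2|>X^{1/8}$ by (G6). Since $u_1\log x+u_2\log x_2=O(LK^3A_3)$, we obtain
$$|u_1|\gg X^{1/8}.\tag{15}$$
We now count the possible pairs $(a,u)$, over all good blocks at once.

*Choice of $a_2$.* There are $O(X^{1/2})$ choices. Fix one that occurs, together with a good point $x^*$ for which it occurs. For any other good point $x$ for which it occurs, Lemma 6 gives $|x_2-x_2^*|\le 2L^2A_2$. By (3),
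$$|\log x_k-\log x_k^*|\ll L^2A_2X^{-1/2}=X^{-43/120+o(1)}\qquad(1\le k\le4).\tag{16}$$
In particular $|x-x^*|\le X^{0.65}$. So (G1) shows that $S_k(N_x)=S_k(N_{x^*})$ for all $k\ge5$. It follows that $(a,u)$ determines $g(n)^\circ$, and hence determines $n$.

*Choice of $a_3,a_4$.* By (16), $x_k-x_k^*=O(1)$ for $k=3,4$. By Lemma 5 there are $O(K^6A_3A_4)\le X^{0.075+o(1)}$ choices.

*Choice of $u$.* Since $A_2^2=BX^{-1/2}/L$, (14) and (16) give
$$|\phi_{x^*}(u)|\ll B_1L/X+K^3L^2A_2^2X^{-1/2}\ll B_1L/X.$$
So $u$ lies in a dilate of $\mathcal B_{x^*}(K^{-1},K^{-1})$ by a factor $O(K^7)$. By (G5), the integer translates of $\frac12\mathcal B_{x^*}(K^{-1},K^{-1})$ are disjoint. Comparing volumes, there are $O(K^{28})=X^{o(1)}$ choices of $u$.

*Choice of $a_1$.* Fix $a_2,a_3,a_4$ and $u$. The set on the right of (13) is now fixed. When $a_1$ increases by $1$, the left side changes by $p_{a_1+u_1+1}-p_{a_1+1}$. This number has the sign of $u_1$ and absolute value at least $|u_1|$. By Lemma 9 and (15), the number of $a_1$ satisfying (13) is
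$$\ll X^{0.354}\big(R/X^{1/8}+1\big)\ll X^{0.629}.$$

Altogether there are at most $X^{0.5+0.075+0.629+o(1)}=X^{1.204+o(1)}$ defective switches.

**Conclusion.** We have $X^2/(L^8B)=X^{73/60}L^{-43/5}$, and $73/60>1.216$. So the defective switches are negligible. There are therefore $\gg X^{73/60}L^{-43/5}$ integers $n\le\ell(N_{2X})$ such that $n-1$ and $n$ are both jumps.

Given $Z$, choose $X\asymp\sqrt{Z\log Z}$ with $\ell(N_{2X})\le Z$. Since $73/120-43/5>-8$, the count is $\gg Z^{73/120}(\log Z)^{-8}$. ∎
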